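\documentclass[12pt,twoside]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defrem}[theorem]{Definition-Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\newcommand{\Lex}{\operatorname{Lex}}
\newcommand{\DD}{\mathbb D}
\newcommand{\ext}{\textstyle\bigwedge\nolimits}

\title[Linear syzygies of Gorenstein algebras]{On the linear syzygies of a Gorenstein algebra and a conjecture of Stanley}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A lower bound on the degree two entry $h_2$ of a Gorenstein $h$-vector is an upper bound on the first of the Betti numbers $\beta_{p,p+1}$. We find the sharp upper bound on all of these numbers, for any codimension $r$ and socle degree $e$, both when $h_2$ is prescribed and when it is not. No Lefschetz property is assumed, and the characteristic is arbitrary.

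For $e=4$, the constant $6^{2/3}$ of Stanley's conjecture turns out to govern the $p$-th syzygies for $p=o(r^{2/3})$, and it is halved for $r^{2/3}\ll p\ll r$. We also prove that every Gorenstein $h$-vector of socle degree at most $4$ has a largest Betti table, and that this is false in every socle degree $e\geq 5$.
\end{abstract}

\maketitle

\section{Introduction}

Let $A=R/J$ be a standard graded artinian Gorenstein algebra over an infinite field $k$, with $h$-vector $(1,r,h_2,\ldots,h_e=1)$, where $R$ is a polynomial ring in $r$ variables. We call $r$ the \emph{codimension} and $e$ the \emph{socle degree} of $A$. Since artinian reduction preserves graded Betti numbers, the bounds below also apply to Gorenstein algebras of positive dimension.

Stanley's example $(1,13,12,13,1)$ in [St1] raised the problem of finding the least value $f(r,e)$ of $h_2$. Migliore, Nagel and Zanello gave a lower bound on $f(r,e)$ in [MNZ1], and deduced Stanley's conjecture [St2] that $f(r,4)/r^{2/3}$ tends to $6^{2/3}$. They treated the asymptotics of all entries, in all socle degrees, in [MNZ2]. Their bound is not always sharp [BZ]. Exact values in special cases are found in [MZ], [AMS] and [BGIZ], and the last of these papers conjectures that the full Perazzo algebras always have minimal $h$-vectors.

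All of these results bound the number $\beta_{1,2}=\binom{r+1}{2}-h_2$ of quadrics in $J$. This is the first of the graded Betti numbers $\beta_{p,p+1}(A)$, which form the \emph{linear strand} of the minimal free resolution. The last one, $\beta_{r-1,r}=\beta_{1,e}$, counts the minimal generators of $J$ of degree $e$. Our aim is to solve Stanley's problem for the whole strand. Define $f_p(r,e)$ by
\[
\max_A\ \beta_{p,p+1}(A)=p\binom{r+1}{p+1}-\binom{r-1}{p-1}f_p(r,e)\qquad(1\leq p\leq r),
\]
where $A$ runs over the Gorenstein algebras of codimension $r$ and socle degree $e$. Thus $f_1(r,e)=f(r,e)$.

The closest earlier work on Betti numbers is that of Migliore and Nagel [MN]. They showed that, among the Gorenstein algebras with a given $h$-vector \emph{and the weak Lefschetz property}, one has the largest graded Betti numbers. This hypothesis excludes every algebra with $h_2<r$. Without it one has the theorem of Bigatti, Hulett and Pardue, which takes no account of the Gorenstein property.

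In Section 2 we prove a lower bound on the rank of every Koszul differential of $A$ (Theorem~\ref{lower}). It gives upper bounds on all graded Betti numbers in terms of the $h$-vector alone. As in [MN], we cut by a linear form and compare with lexicographic ideals. However, our linear form has coefficients in a free skew field, where its rank is given by a theorem of Cohn and Fortin--Reutenauer. This takes the place of both the Lefschetz hypothesis and Green's restriction theorem.

In Section 3 we combine Stanley's trivial extensions with liftings of monomial ideals to show that the bound on the linear strand is attained for every possible triple $(r,h_2,e)$ (Theorem~\ref{strand}). We then compute $f_p(r,e)$ for all $p$, $r$ and $e$. In fact, a single algebra minimizes the ranks of all Koszul differentials at once (Theorem~\ref{least}). The case $p=1$ gives the value of $f(r,e)$ and the conjecture of [BGIZ].

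Section 4 concerns socle degree $4$. We show that each Gorenstein $h$-vector has an explicit largest Betti table (Corollary~\ref{four}), and we extend Stanley's limit to higher syzygies (Theorem~\ref{limit}). In particular,
\[
\lim_{r\to\infty}\frac{f_p(r,4)}{r^{2/3}}=
\begin{cases}
6^{2/3}&\text{if } p/r^{2/3}\to0,\\[2pt]
\frac12\,6^{2/3}&\text{if } p/r^{2/3}\to\infty\text{ and }p/r\to0.
\end{cases}
\]
One would like every Gorenstein $h$-vector to have a largest Betti table. In Section 5 we disprove this for every $e\geq5$, using the $h$-vector $(1,r,\ldots,r,1)$ (Theorem~\ref{nomax}).

\section{The lower bound}

Throughout, $r\geq2$, $e\geq3$, $R=k[z_0,\ldots,z_{r-1}]$ and $V=R_1$. We set $\binom{m}{q}=0$ if $m<q$ or $q<0$. We first fix some notation and state the results that we use.

\begin{defrem}\label{lex}
Order the monomials in $z_1,z_2,\ldots$ lexicographically with $z_1<z_2<\cdots$, comparing the exponents of the largest variable first. Let $\Lex_d(n)$ be the set of the $n$ smallest monomials of degree $d$. For a monomial $w\neq1$, let $\iota(w)$ be the least index of a variable dividing $w$.

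For $i\leq d$, let $\partial_{d,i}(n)$ be the number of monomials of degree $i$ dividing some member of $\Lex_d(n)$. These monomials again form an initial segment. For $i=d-1$ they are the quotients $w/z_1$, where $w\in\Lex_d(n)$ is divisible by $z_1$. Hence
\[
\partial_{d,i}=\partial_{d',i}\circ\partial_{d,d'}\ \ (i\leq d'\leq d),\qquad
\partial_{d,i}(n+1)-\partial_{d,i}(n)\in\{0,1\},\qquad \partial_{d,i}(n)\leq n.
\]
We put
\[
\sigma_d(n)=\sum_{i=0}^{d-1}\partial_{d,i}(n),\qquad
E_d(n,q)=\sum_{w\in\Lex_d(n)}\binom{r-1-\iota(w)}{q}.
\]
A sequence $(c_d)_{d\geq0}$ of non-negative integers is an \emph{$O$-sequence} if $c_0\leq1$ and $c_{d-1}\geq\partial_{d,d-1}(c_d)$ for all $d\geq 1$. We allow the zero sequence.
\end{defrem}

\begin{defrem}\label{koszul}
A \emph{pair} $N=(N',N'')$ consists of two finite-dimensional vector spaces and a linear map $V\otimes N'\to N''$. Let $\rho_p(N)$ be the rank of the Koszul map
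\[
\delta:\ext^pV\otimes N'\longrightarrow\ext^{p-1}V\otimes N''.
\]
If $N_0$ is a subpair of $N$, then $\delta$ is block triangular, so
\begin{equation}\label{super}
\rho_p(N)\geq\rho_p(N_0)+\rho_p(N/N_0).
\end{equation}
Transposing $\delta$ shows that the dual pair $N^*=(N''^*,N'^*)$ satisfies
\begin{equation}\label{dual}
\rho_p(N^*)=\rho_{r+1-p}(N).
\end{equation}
For a graded $R$-module $M$ we write $\rho_{p,j}(M)=\rho_p(M_j,M_{j+1})$. Computing Tor with the Koszul complex gives
\begin{equation}\label{betti}
\beta_{p,p+j}(M)=\binom rp\dim M_j-\rho_{p,j}(M)-\rho_{p+1,j-1}(M).
\end{equation}
Conversely, by induction on $j$, the Hilbert function and the Betti numbers determine all the $\rho_{p,j}$.

If $A$ is Gorenstein of codimension $r$ and socle degree $e$, then for $1\leq p\leq r$ we have $\rho_{1,j}(A)=h_{j+1}$, $\rho_{p,0}(A)=\binom rp$, and
\begin{equation}\label{gor}
\rho_{p,j}(A)=\rho_{r+1-p,\,e-1-j}(A),\qquad
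\beta_{p,p+1}(A)=p\binom{r+1}{p+1}-\rho_{p,1}(A).
\end{equation}
So it is enough to study $\rho_{p,j}(A)$ for $1\leq j\leq(e-1)/2$. Also, $\binom{r-1}{p-1}f_p(r,e)$ is the least value of $\rho_{p,1}(A)$.
\end{defrem}

\begin{theorem}\label{known}
\ \par
{\rm i) (Macaulay)} The Hilbert function of a standard graded algebra is an $O$-sequence.

{\rm ii) (Bigatti, Hulett, Pardue)} Among the homogeneous ideals of a polynomial ring over $k$ with a given Hilbert function, the lexicographic ideal has the largest graded Betti numbers.

{\rm iii) (Eliahou--Kervaire)} Let $J\subset k[z_1,\ldots,z_s]$ be a monomial ideal that is stable for the order $z_s>\cdots>z_1$. Then $\beta_{q,q+d}(J)=\sum_w\binom{s-\iota(w)}{q}$, where $w$ runs over the minimal generators of degree $d$.

{\rm iv) (Cohn, Fortin--Reutenauer)} Let $\DD$ be the free skew field over $k$ on $\xi_0,\ldots,\xi_{r-1}$, and let $L=\sum\xi_az_a$. For every pair $N$, the kernel of right multiplication by $L$ from $\DD\otimes N'$ to $\DD\otimes N''$ has $\DD$-dimension
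\[
\max_{U\subset N'}\,(\dim U-\dim VU),
\]
where $U$ runs over the $k$-subspaces of $N'$.
\end{theorem}

\begin{proof}
i) See [BH], Section 4.2. ii) See [Bi], [Hu], and [Pa] for arbitrary characteristic. iii) See [EK]. iv) This is the formula in [FR] for the rank of a linear matrix over the free field; see [Co] for the underlying theory.
\end{proof}

From now on $\DD$ and $L$ are as in iv). The variables $z_a$ are central in $\DD\otimes R$, and dimensions and ranks of left $\DD$-spaces are taken over $\DD$. The first lemma is the usual Gr\"obner degeneration, which works equally well over $\DD$.

\begin{lemma}\label{grob}
Let $K$ be $k$ or $\DD$. Let $J$ be a homogeneous left ideal of $S=K[z_1,\ldots,z_s]$, let $C=S/J$, and let $c_d=\dim C_d$. Then $(c_d)$ is an $O$-sequence. For $p,d\geq1$, the ranks of the Koszul maps with respect to $z_1,\ldots,z_s$ satisfy
\[
\rho_{p,d-1}(C)\geq\sum_{w\in\Lex_d(c_d)}\binom{s-\iota(w)}{p-1}.
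\]
If $J$ is a stable monomial ideal, then $\rho_{p,d-1}(C)=\sum_w\binom{s-\iota(w)}{p-1}$, where $w$ runs over the monomials of degree $d$ outside $J$.
\end{lemma}

\begin{proof}
The leading monomials of the elements of $J$ span a monomial ideal $J'$. It has the same Hilbert function as $J$, because $K$ is a division ring. So the first claim follows from Theorem~\ref{known}, i).

Let $Z(J)$ be the space of Koszul cycles in $\ext^{p-1}\langle z_1,\ldots,z_s\rangle\otimes J_d$. The Koszul complex of $S$ is exact in positive degrees, so
\[
\rho_{p,d-1}(C)=\dim Z(S)-\dim Z(J).
\]
The differential preserves the $\mathbb Z^s$-grading. Order the multidegrees lexicographically. The top component of an element of $Z(J)$ is then a cycle, and its coefficients are leading terms of elements of $J_d$. Hence $\dim Z(J)\leq\dim Z(J')$.

Since $J'$ is monomial, we may compute $\dim Z(J')$ over $k$. It is the Betti number $\beta_{p-1,p-1+d}$ of the ideal generated by $J'_d$. Now apply Theorem~\ref{known}, ii) and iii) to this ideal, and iii) to the ideal generated by $S_d$.
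\end{proof}

For a graded quotient $Q$ of $R$, put
\[
C(Q)=(\DD\otimes Q)/(\DD\otimes Q)L,\qquad c_d(Q)=\dim C(Q)_d.
\]
Division by $\xi_0^{-1}L$, which is monic in $z_0$, shows that $C(Q)$ is a cyclic left module over $\DD[z_1,\ldots,z_{r-1}]$. Thus Lemma~\ref{grob} applies to it.

We say that $Q$ \emph{expands in degree $i$} if $\dim VU\geq\dim U$ for all subspaces $U\subset Q_i$. By Theorem~\ref{known}, iv), this means that $L$ is injective on $\DD\otimes Q_i$. The next lemma is the key step.

\begin{lemma}\label{expand}
Let $d\geq2$, and suppose that $Q$ expands in degree $d-1$. Put $q=\dim Q_{d-1}$ and $n=\dim Q_d-q$. Then:

{\rm i)} $q\geq\sigma_d(n)$. Moreover, $\{v\in V: vQ_{d-2}=0\}$ has codimension at most $1+\partial_{d,1}(n)+q-\sigma_d(n)$ in $V$.

{\rm ii)} For $1\leq p\leq r$,
\[
\rho_{p,d-1}(Q)\geq q\binom{r-1}{p-1}+E_d(n,p-1).
\]
\end{lemma}

\begin{proof}
i) The elements $f\in Q_i$ with $i\leq d-1$ and $fQ_{d-1-i}=0$ span an ideal, which is zero in degrees $\geq d-1$. Let $\bar Q$ be the quotient by it. Then $L$ is injective on $\DD\otimes\bar Q_i$ for all $i\leq d-1$. Indeed, if $fL=0$, then $(gf)L=0$ for all $g\in \bar Q_{d-1-i}$. Hence $gf=0$ for all such $g$, and so $f=0$.

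Therefore $c_i(\bar Q)=\dim\bar Q_i-\dim\bar Q_{i-1}$ for $i\leq d$. In particular $c_d(\bar Q)=n$, so $c_i(\bar Q)\geq\partial_{d,i}(n)$ by Lemma~\ref{grob}. Both claims follow from
\[
q=\sum_{i=0}^{d-1}c_i(\bar Q)=\dim\bar Q_1+\sum_{i=2}^{d-1}c_i(\bar Q),
\]
since $\dim \bar Q_1$ is the codimension in question.

ii) Let $V'=\langle z_1,\ldots,z_{r-1}\rangle$, and let $\delta'$ be the Koszul differential for $V'$. Put
\begin{align*}
T&=\delta'(\ext^pV'\otimes Q_{d-1})\subset\ext^{p-1}V'\otimes Q_d,\\
Y&=\{a\in\ext^{p-1}V'\otimes Q_{d-1}:\ \delta'a=0,\ z_0a\in T\}.
\end{align*}
For $a\in\ext^{p-1}V'\otimes Q_{d-1}$ and $b\in\ext^pV'\otimes Q_{d-1}$ we have
\[
\delta(z_0\wedge a+b)=(z_0a+\delta'b)-z_0\wedge\delta'a.
\]
So the kernel of $\delta$ has dimension $\dim Y+q\binom{r-1}{p}-\dim T$. That is,
\[
\rho_{p,d-1}(Q)=q\binom{r-1}{p-1}+\dim T-\dim Y.
\]
If $a\in Y$ and $v\in V'$, then $va=\delta'(v\wedge a)\in T$. Also $z_0a\in T$ by definition. Thus $VY\subset T$.

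It follows that $(\DD\otimes Y)L$ is a subspace of $\DD\otimes T$. It has dimension $\dim Y$ because $L$ is injective, and it maps to zero in $\ext^{p-1}V'\otimes C(Q)_d$. The image of $\DD\otimes T$ in this last space is the image of the Koszul map of $C(Q)$ with respect to $V'$. Since $c_d(Q)=n$, Lemma~\ref{grob} gives $\dim T-\dim Y\geq E_d(n,p-1)$.
\end{proof}

Let $1\leq j\leq(e-1)/2$. For non-negative integers $t,\alpha,\gamma$, define
\[
\Phi_{p,j}(t,\alpha,\gamma)=(t-\gamma)\binom{r-1}{p-1}+E_{j+1}(\alpha,p-1)+E_{e-j}(\gamma,r-p).
\]
Let $w$ be the $(\alpha+1)$-st monomial of degree $j+1$, and $w'$ the $(\gamma+1)$-st monomial of degree $e-j$. Then
\begin{multline}\label{step}
\Phi_{p,j}(t,\alpha,\gamma)-\Phi_{p,j}(t,\alpha+1,\gamma+1)\\
=\binom{r-1}{p-1}-\binom{r-1-\iota(w)}{p-1}-\binom{r-1-\iota(w')}{r-p}\geq0,
\end{multline}
because $\iota(w),\iota(w')\geq1$ and $\binom{r-2}{p-1}+\binom{r-2}{r-p}=\binom{r-1}{p-1}$. Clearly $\Phi_{p,j}$ is non-decreasing in $t$ and in $\alpha$.

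We call non-negative integers $(\alpha,\gamma)$ \emph{$j$-admissible} for an $h$-vector $h$ if
\[
\alpha-\gamma=h_{j+1}-h_j,\qquad \alpha\geq\partial_{e-j,j+1}(\gamma),\qquad
\gamma+\sigma_{e-j}(\gamma)+\sigma_{j+1}(\alpha)\leq h_j.
\]
We denote the largest $j$-admissible solution by $(\alpha_j^*,\gamma_j^*)$. For $j=1$ it depends only on $r$, $h_2$ and $e$. We can now state our lower bound.

\begin{theorem}\label{lower}
Let $A$ be a Gorenstein algebra with $h$-vector $h=(1,r,h_2,\ldots,h_e)$, and let $1\leq j\leq(e-1)/2$. Put
\[
\gamma=\gamma_j(A):=\max_{W\subset A_j}(\dim W-\dim VW),\qquad\alpha=\gamma+h_{j+1}-h_j.
\]
Then $(\alpha,\gamma)$ is $j$-admissible for $h$, and for $1\leq p\leq r$,
\[
\rho_{p,j}(A)\ \geq\ \Phi_{p,j}(h_j,\alpha,\gamma)\ \geq\ \Phi_{p,j}(h_j,\alpha_j^*,\gamma_j^*).
\]
\end{theorem}

\begin{proof}
Choose $W$ attaining the maximum, and put
\[
D=A/WA,\qquad B=A/(0:W).
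\]
The pair $(D_j,D_{j+1})$ is the quotient of $(A_j,A_{j+1})$ by $(W,VW)$. By Gorenstein duality, $(B_{e-j-1},B_{e-j})$ is dual to $(W,VW)$. Thus
\begin{gather}
\dim D_{j+1}-\dim D_j=\alpha,\qquad \dim B_{e-j}-\dim B_{e-j-1}=\gamma,\notag\\
\dim D_j+\dim B_{e-j-1}=h_j-\gamma.\label{split}
\end{gather}

Comparing $W$ with the subspaces that contain it, we see that $D$ expands in degree $j$. We claim that $B$ expands in degree $e-j-1$. Given $U\subset B_{e-j-1}$, let $W'\subset W$ be the orthogonal space of $VU$. Then $VW'$ is orthogonal to $U$, so
\[
\gamma\geq\dim W'-\dim VW'\geq(\dim W-\dim VU)-(\dim VW-\dim U).
\]
This says that $\dim VU\geq\dim U$, as claimed.

Lemma~\ref{expand}, i) and (\ref{split}) now give $\gamma+\sigma_{e-j}(\gamma)+\sigma_{j+1}(\alpha)\leq h_j$. By Theorem~\ref{known}, iv), we have $c_{j+1}(A)=\alpha$ and $c_{e-j}(A)\geq c_{e-j}(B)=\gamma$. Since $(c_d(A))$ is an $O$-sequence, $\alpha\geq\partial_{e-j,j+1}(\gamma)$. So $(\alpha,\gamma)$ is admissible.

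Finally, (\ref{super}) and (\ref{dual}) give
\[
\rho_{p,j}(A)\geq\rho_{p,j}(D)+\rho_{r+1-p,\,e-j-1}(B).
\]
By Lemma~\ref{expand}, ii) and (\ref{split}), the right-hand side is at least $\Phi_{p,j}(h_j,\alpha,\gamma)$. The last inequality of the theorem follows from (\ref{step}).
\end{proof}

By (\ref{betti}) and (\ref{gor}), Theorem~\ref{lower} bounds every graded Betti number of $A$ from above in terms of $h$.

\section{The extremal algebras}

All our extremal algebras come from one construction. It is Stanley's trivial extension ([St1], Example 4.3), applied to a set of points, with the dual generator modified by a sum of powers of linear forms. The point is that its Koszul ranks can be computed exactly.

\begin{proposition}\label{construct}
Let $u$ and $v$ be $O$-sequences with $v_0=1$ such that
\[
u_d\leq v_d\ \text{ for all } d,\qquad u_d=v_d\ \text{ for } d>e/2,\qquad u_d=0\ \text{ for } d\geq e.
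\]
Put $r=1+v_1+\sum_d u_d$. Then there is a Gorenstein algebra $A$ of codimension $r$ and socle degree $e$ with
\begin{alignat*}{2}
h_i&=\sum_{d\leq i}v_d+\sum_{d\leq e-i}u_d&\qquad&(1\leq i\leq\lceil e/2\rceil),\\
\rho_{p,j}(A)&=\Phi_{p,j}(h_j,v_{j+1},u_{e-j})&&(1\leq j\leq(e-1)/2,\ 1\leq p\leq r).
\end{alignat*}
\end{proposition}

\begin{proof}
Let $n=v_1$. The sets $\Gamma=\bigcup_d\Lex_d(u_d)$ and $\Theta=\bigcup_d\Lex_d(v_d)$ consist of monomials in $z_1,\ldots,z_n$ and are closed under division, and $\Gamma\subset\Theta$. Choose distinct $t_0,t_1,\ldots\in k$, and attach to $z_1^{a_1}\cdots z_n^{a_n}$ the point $(1:t_{a_1}:\cdots:t_{a_n})$. We obtain finite sets $X\subset Y\subset\mathbb P^n$, with homogeneous coordinate rings $B$ and $D$ respectively. The element $z_0$ is a non-zerodivisor on both. By the lifting theorem for monomial ideals (see [GGR]), $B/z_0B$ and $D/z_0D$ are the monomial quotients of $k[z_1,\ldots,z_n]$ with bases $\Gamma$ and $\Theta$.

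Let $M$ be the kernel of $D\to B$. Evaluation at the points, with $z_0=1$, identifies the $M_i$ with an increasing chain of spaces of functions on $Y\setminus X$. Since $\dim M_i=\sum_{d\leq i}(v_d-u_d)$, the space $M_i$ contains all functions once $i\geq\lfloor e/2\rfloor$.

Consider the $D$-module $I=\bigoplus_{i=1}^eI_i$, where $I_i=(B_{e-i})^*$. Multiplication by $z_0$ maps $I_i$ onto $I_{i+1}$ for $i\geq 1$. Hence the trivial extension $\tilde A=D\ltimes I$ is standard graded. For general scalars $\lambda_y$, define a non-zero functional on $\tilde A_e=D_e\oplus I_e$ by
\[
\varphi(f,\psi)=\psi(1)+\sum_{y\in Y\setminus X}\lambda_yf(y).
\]
Extend it by zero in the other degrees. Let $A$ be the quotient of $\tilde A$ by the ideal $\{a:\varphi(a\tilde A)=0\}$. It is Gorenstein of socle degree $e$.

\emph{Claim 1.} $A_i=\tilde A_i$ for $1\leq i\leq\lceil e/2\rceil$.

The form $\sum\lambda_yf(y)g(y)$ is non-degenerate on $M_i$ for general $\lambda$. To see this, choose $\dim M_i$ points on which $M_i$ restricts isomorphically, and take $\lambda_y=1$ at these points and $\lambda_y=0$ elsewhere. Now let $(f,\psi)\in\tilde A_i$ be orthogonal to $\tilde A_{e-i}$. Pairing with $I_{e-i}$ gives $f\in M_i$. As spaces of functions, $M_i\subset M_{e-i}$, and $M$ annihilates $I$. So pairing with $M_{e-i}$ gives $f=0$. Pairing with $D_{e-i}$ then gives $\psi=0$. This proves the claim, and with it the formula for $h_i$.

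We may thus write $V=D_1\oplus I_1$, taking $z_{n+1},\ldots,z_{r-1}$ as a basis of $I_1$.

\emph{Claim 2.} $\rho_{p,j}(\tilde A)=\rho_{p,j}(D)+\rho_{p,j}(I)$ for $j\geq1$.

We must show that every cycle in $\ext^pV\otimes D_j$ lifts to a cycle in $\ext^pV\otimes\tilde A_j$. Since $I_1$ acts as zero on the quotient $D$, it suffices to treat cycles of the form $\omega\wedge\zeta$. Here $\omega$ is a wedge product of elements of $I_1$, and $\zeta\in\ext D_1\otimes D_j$ is a cycle. Computed in $\tilde A$, the boundary of $\omega\wedge\zeta$ is a sum of terms $\pm\omega'\wedge x\zeta$, with $x\in I_1$ and $\omega'\in\ext I_1$.

As $z_0$ is injective on $B_{e-1}$, there is $x'\in(B_e)^*$ with $z_0x'=x$. The map $f\mapsto fx'$ is $D$-linear and sends $D_i$ to $I_i$ for $i\geq1$. So $\zeta'=\zeta x'\in\ext D_1\otimes I_j$ is a cycle, and $\delta(z_0\wedge\zeta')=x\zeta$. Since $I_1I=0$, we get
\[
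\omega'\wedge x\zeta=\pm\delta(\omega'\wedge z_0\wedge\zeta').
\]
Therefore $\omega\wedge\zeta$ becomes a cycle after adding an element of $\ext^pV\otimes I_j$. This proves Claim 2.

Because $z_0$ is a non-zerodivisor, $D$ has the same Hilbert function and Betti numbers over $R$ as the monomial ring $(D/z_0D)[z_0]$. So the two rings have the same Koszul ranks. The ideal of the monomial ring is stable for $z_{r-1}>\cdots>z_0$. Apply the last part of Lemma~\ref{grob}, with the variables now indexed from $0$, and separate the monomials divisible by $z_0$ from the others. We obtain
\[
\rho_{p,j}(D)=\dim D_j\binom{r-1}{p-1}+E_{j+1}(v_{j+1},p-1).
\]
The same argument for $B$, together with (\ref{dual}), gives
\[
\rho_{p,j}(I)=\dim B_{e-j-1}\binom{r-1}{p-1}+E_{e-j}(u_{e-j},r-p).
\]
Since $\dim D_j+\dim B_{e-j-1}=h_j-u_{e-j}$, Claims 1 and 2 complete the proof.
\end{proof}

Our first main result solves the problem for prescribed $h_2$.

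\begin{theorem}\label{strand}
Let $A$ be a Gorenstein algebra with $h$-vector $(1,r,h_2,\ldots,h_e)$, and let $(\alpha,\gamma)=(\alpha_1^*,\gamma_1^*)$. Then, for $1\leq p\leq r$,
\[
\beta_{p,p+1}(A)\leq p\binom{r+1}{p+1}-(r-\gamma)\binom{r-1}{p-1}-E_2(\alpha,p-1)-E_{e-1}(\gamma,r-p).
\]
There is a Gorenstein algebra with the same $r$, $h_2$ and $e$ for which equality holds for all $p$.
\end{theorem}

\begin{proof}
The inequality is Theorem~\ref{lower} with $j=1$, combined with (\ref{gor}). For equality, set $u_d=\partial_{e-1,d}(\gamma)$ for $d\leq e-1$, and $u_d=0$ for $d\geq e$. Set
\[
v_0=1,\qquad v_1=r-1-\gamma-\sigma_{e-1}(\gamma),\qquad v_2=\alpha,\qquad v_d=u_d\ \ (d\geq3).
\]
By admissibility, $v_2\geq u_2$. If $\alpha>0$, then $\sigma_2(\alpha)=1+\partial_{2,1}(\alpha)$, so admissibility also gives $v_1\geq\partial_{2,1}(v_2)\geq u_1$. If $\alpha=0$, then $\gamma=0$ and $v_1=r-1$. Thus $v$ is an $O$-sequence and $u\leq v$. When $e=3$ we have $h_2=r$, and hence $v_2=u_2$.

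So Proposition~\ref{construct} applies. It yields an algebra of codimension $r$, with degree two entry $r+\alpha-\gamma=h_2$, and with $\rho_{p,1}=\Phi_{p,1}(r,\alpha,\gamma)$.
\end{proof}

Our second main result fixes only $r$ and $e$.

\begin{theorem}\label{least}
For all $r\geq2$ and $e\geq3$ there is a Gorenstein algebra $P$ of codimension $r$ and socle degree $e$ such that
\[
\rho_{p,j}(A)\geq\rho_{p,j}(P)\qquad\text{for all $p$ and $j$}
\]
and all Gorenstein algebras $A$ of codimension $r$ and socle degree $e$.

Let $g$ be the largest integer with $g+\sigma_{e-1}(g)+\sigma_2(\partial_{e-1,2}(g))\leq r$. Then
\[
f_p(r,e)=r-g+\frac{E_2(\partial_{e-1,2}(g),p-1)+E_{e-1}(g,r-p)}{\binom{r-1}{p-1}}.
\]
In particular, $f(r,e)=r-g+\partial_{e-1,2}(g)$.
\end{theorem}

\begin{proof}
For $1\leq j\leq(e-1)/2$, write $\gamma^\flat=\partial_{e-j,j+1}(\gamma)$ and
\[
T_j(\gamma)=\gamma+\sigma_{e-j}(\gamma)+\sigma_{j+1}(\gamma^\flat).
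\]
This function is strictly increasing. Let $g_j(t)$ be the largest $\gamma$ with $T_j(\gamma)\leq t$, and put
\[
\Psi_{p,j}(t)=\Phi_{p,j}\bigl(t,\,g_j(t)^\flat,\,g_j(t)\bigr).
\]
Since $g_j(t+1)-g_j(t)\in\{0,1\}$, the function $\Psi_{p,j}$ is non-decreasing. Since $(\gamma+1)^\flat-\gamma^\flat\in\{0,1\}$, it follows from (\ref{step}) that $\Phi_{p,j}(t,\gamma^\flat,\gamma)$ is non-increasing in $\gamma$. In Theorem~\ref{lower} we have $\alpha\geq\gamma^\flat$, and hence $\gamma\leq g_j(h_j)$. Therefore
\[
\rho_{p,j}(A)\geq\Psi_{p,j}(h_j(A)).
\]

Suppose that $P$ has codimension $r$ and attains equality here for all $p$ and $j$. If $h_j(A)\geq h_j(P)$, then $\rho_{p,j}(A)\geq\rho_{p,j}(P)$ for all $p$, and the case $p=1$ gives $h_{j+1}(A)\geq h_{j+1}(P)$. The theorem then follows by induction on $j$ and (\ref{gor}). So it is enough to find $u$ and $v$ as in Proposition~\ref{construct} such that $h_1=r$ and
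\begin{equation}\label{goal}
u_{e-j}=g_j(h_j),\qquad v_{j+1}=(u_{e-j})^\flat\qquad(1\leq j\leq(e-1)/2).
\end{equation}

Let $m_1=1<m_2<\cdots$ be the monomials of degree at most $e-1$ in $z_2,z_3,\ldots$. For $a\geq0$ and $i\leq e-1$, let $u^a_i$ be the number of $b\leq a$ with $\deg m_b\leq i$. Put $u_i^a=0$ for $i\geq e$. The set $\Lex_i(u^a_i)$ consists of the monomials of degree $i$ of the form $m_bz_1^c$ with $b\leq a$. Hence $\partial_{i,i'}(u_i^a)=u^a_{i'}$ for $i'\leq i\leq e-1$, and
\[
t_j(a):=T_j(u^a_{e-j})=\sum_{i\leq e-j}u^a_i+\sum_{i\leq j}u^a_i=\sum_{b\leq a}\kappa_j(\deg m_b),
\]
where
\[
\kappa_j(d)=\max(e-j+1-d,0)+\max(j+1-d,0).
\]
Note that $\kappa_j(d)\geq e+2-2d$, with equality if $d\leq j+1$. Since $u^{a+1}_{e-j}-u^a_{e-j}\leq1$, we have
\begin{equation}\label{gj}
g_j(t)=u^a_{e-j}\qquad\text{if } t=t_j(a)\ \text{ or }\ t_j(a)\leq t<t_j(a+1).
\end{equation}
Let $a$ be the largest integer with $t_1(a)\leq r$. Put $\ell=r-t_1(a)$ and $d=\deg m_{a+1}$, so that $0\leq\ell<\kappa_1(d)$.

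\emph{Case 1: $\ell<e+2-2d$.} Take $u=u^a$. If $a\geq1$, obtain $v$ from $u$ by adding $\ell$ in degree one. If $a=0$, take $v=(1,r-1,0,\ldots)$. In both cases $h_j=t_j(a)+\ell<t_j(a+1)$ and $v_{j+1}=u^a_{j+1}$. So $h_1=r$, and (\ref{goal}) follows from (\ref{gj}).

\emph{Case 2: $\ell\geq e+2-2d$.} Then $\kappa_1(d)>e+2-2d$, so $d\geq3$ and $\ell<e-d$. Obtain $u=v$ from $u^a$ by adding $1$ in each of the degrees $d,\ldots,d+\ell-1$. This sequence counts, by degree, the monomials of degree at most $e-1$ that are smaller than $m_{a+1}z_1^\ell$. So it is an $O$-sequence. Also $h_1=t_1(a)+\ell=r$.

Fix $j$. If $\ell\geq\kappa_j(d)$, then $u_i=u_i^{a+1}$ for all $i\leq e-j$. Hence $h_j=t_j(a+1)$, and (\ref{goal}) holds. If $\ell<\kappa_j(d)$, then $d>j+1$ and $d+\ell-1<e-j$. So $u_i=u^a_i$ for $i\leq j+1$ and for $i=e-j$, and $h_j=t_j(a)+\ell<t_j(a+1)$. Again (\ref{goal}) follows from (\ref{gj}).
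\end{proof}

Taking $p=1$, we see that $P$ has the least $h$-vector, entry by entry. By (\ref{betti}), it also has the largest Betti table among the Gorenstein algebras with that $h$-vector. If $r=m+\binom{m+e-2}{e-1}$ with $m\geq2$, then $\ell=0$, and $P$ is the trivial extension of $k[z_0,\ldots,z_{m-1}]/(z_0,\ldots,z_{m-1})^e$. This is the full Perazzo algebra of [BGIZ]. So that algebra has not only the least $h$-vector but also the largest linear strand.

\section{Algebras of socle degree 4}

In socle degree at most $4$, the $h$-vector and the linear strand determine the whole Betti table. We thus obtain a Gorenstein version of the theorem of Bigatti, Hulett and Pardue.

\begin{corollary}\label{four}
Among the Gorenstein algebras with a given $h$-vector of socle degree at most $4$, there is one whose graded Betti numbers are all maximal.

For $h=(1,r,h_2,r,1)$, put $\phi_p=\Phi_{p,1}(r,\alpha_1^*,\gamma_1^*)$. Apart from $\beta_{0,0}=\beta_{r,r+4}=1$, the largest Betti table has the following entries, where $1\leq p\leq r-1$:
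\[
\beta_{p,p+1}=\beta_{r-p,r-p+3}=p\binom{r+1}{p+1}-\phi_p,\qquad
\beta_{p,p+2}=\binom rph_2-\phi_{p+1}-\phi_{r+1-p}.
\]
\end{corollary}

\begin{proof}
In codimension one, or in socle degree at most $2$, the $h$-vector determines the Betti table. For $e=3,4$, by (\ref{gor}), each $\rho_{p,j}(A)$ either depends only on $r$ or equals some $\rho_{q,1}(A)$. The algebra of Theorem~\ref{strand} minimizes all of these. Now apply (\ref{betti}).
\end{proof}

\begin{example}
For Stanley's $h$-vector $(1,13,12,13,1)$ we find $(\alpha_1^*,\gamma_1^*)=(3,4)$. The sharp bound is
\[
\beta_{p,p+1}\leq p\binom{13}{p+1}+\binom{11}{p-1}+2\binom{10}{p-2}.
\]
For $(1,12,12,12,1)$ we find $(\alpha_1^*,\gamma_1^*)=(3,3)$. The sharp bound is
\[
\beta_{p,p+1}\leq p\binom{12}{p+1}+\binom{9}{p-2}.
\]
An algebra with this second $h$-vector and the weak Lefschetz property has $\gamma_1(A)=0$, so it satisfies $\beta_{p,p+1}\leq p\binom{12}{p+1}$. Hence the bounds of [MN] fail without the Lefschetz hypothesis, even for constant $h$-vectors.
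\end{example}

We now extend Stanley's limit to higher syzygies. The case $p=1$ is Theorem 9 of [MNZ1].

\begin{theorem}\label{limit}
Let $p=p(r)$ satisfy $1\leq p\leq r$. Suppose that $p/r^{2/3}\to\lambda\in[0,\infty]$ and $p/r\to\theta<1$ as $r\to\infty$. Then
\[
\lim_{r\to\infty}\frac{f_p(r,4)}{r^{2/3}}=6^{2/3}\left(\frac1{2(1-\theta)}+\int_0^1(1-t)\exp(-6^{1/3}\lambda t)\,dt\right),
\]
where the integral is $0$ if $\lambda=\infty$.
\end{theorem}

\begin{proof}
Let $g$ be as in Theorem~\ref{least}, and define $n$ by $\binom{n+2}3\leq g<\binom{n+3}3$. The maximality of $g$ gives
\[
r-g=\sigma_3(g)+\sigma_2(\partial_{3,2}(g))+O(1)=n^2/2+O(n).
\]
Hence $n\sim(6r)^{1/3}$.

For $1\leq i\leq n+1$, let $a_i$ and $b_i$ be the numbers of monomials $w$ with $\iota(w)=i$ in $\Lex_2(\partial_{3,2}(g))$ and $\Lex_3(g)$, respectively. Then, uniformly in $i$,
\[
a_i=n-i+O(1),\qquad b_i=(n-i)^2/2+O(n).
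\]
By Theorem~\ref{least},
\[
f_p(r,4)=(r-g)+\sum_{i=1}^{n+1} a_ix_i+\sum_{i=1}^{n+1} b_iy_i,
\]
where, for large $r$,
\[
x_i=\prod_{c=1}^i\left(1-\frac{p-1}{r-c}\right),\qquad y_i=\prod_{c=1}^i\frac{p-c}{r-c}.
\]

We have $0\leq y_i\leq(p/r)^i$, and $y_i\to\theta^i$ for each fixed $i$. By dominated convergence,
\[
\frac{1}{n^2}\Bigl(r-g+\sum b_iy_i\Bigr)\longrightarrow\frac12\sum_{i\geq0}\theta^i=\frac1{2(1-\theta)}.
\]
If $\lambda<\infty$, then $x_i=\exp(-ip/r)+o(1)$ uniformly for $i\leq n+1$, and $np/r\to6^{1/3}\lambda$. So $n^{-2}\sum a_ix_i$ is asymptotically a Riemann sum for the stated integral. If $\lambda=\infty$, then $x_i\leq(1-(p-1)/r)^i$, and so $\sum a_ix_i=O(nr/p)=o(n^2)$. Since $n^2\sim6^{2/3}r^{2/3}$, the theorem follows.
\end{proof}

\section{Algebras of higher socle degree}

Corollary~\ref{four} does not extend to any larger socle degree. It fails already for the numbers of minimal generators.

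\begin{theorem}\label{nomax}
Let $e\geq5$, and let $r$ be sufficiently large. Among the Gorenstein algebras with $h$-vector $h=(1,r,\ldots,r,1)$ of socle degree $e$, none maximizes both $\beta_{1,3}$ and $\beta_{1,4}$. In particular, $h$ has no largest Betti table.
\end{theorem}

\begin{proof}
All implied constants below depend only on $e$. Let $j\in\{1,2\}$. For this $h$ we have $\alpha_j^*=\gamma_j^*$, and $\gamma_j^*$ is the largest $\gamma$ with $\gamma+\sigma_{e-j}(\gamma)+\sigma_{j+1}(\gamma)\leq r$.

\emph{Step 1. For each $j$ separately, some algebra with $h$-vector $h$ attains the bound $\Phi_{p,j}(r,\gamma_j^*,\gamma_j^*)$.}

Write $\gamma=\gamma_j^*$, which is positive for large $r$. Define $v_2,\ldots,v_{e-1}$ by the symmetry $v_d=v_{e+1-d}$ and
\[
v_d=\partial_{j+1,d}(\gamma)\ \ (2\leq d\leq j+1),\qquad
v_d=\partial_{e-j,d}(\gamma)\ \ \Bigl(\tfrac{e+1}2\leq d\leq e-j\Bigr).
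\]
These rules agree where they overlap. Put $v_0=1$, $v_d=0$ for $d\geq e$, and
\[
v_1=\partial_{j+1,1}(\gamma)+r-\gamma-\sigma_{e-j}(\gamma)-\sigma_{j+1}(\gamma).
\]
Put $u_d=\partial_{e-j,d}(\gamma)$ for $d\leq e-j$, and $u_d=v_d$ for $d>e-j$.

At each step of either sequence, the entry in degree $d-1$ is at least the entry in degree $d$, or by construction at least its image under $\partial_{d,d-1}$. So $u$ and $v$ are $O$-sequences. For $j+1\leq d\leq e/2$ we have $u_d\leq u_{e+1-d}=v_d$. For $d\leq j+1$ we have $u_d=\partial_{j+1,d}(u_{j+1})\leq\partial_{j+1,d}(\gamma)\leq v_d$. Thus Proposition~\ref{construct} applies. Its algebra has $h_j=r$, and $h_{i+1}-h_i=v_{i+1}-u_{e-i}=0$ for $1\leq i\leq(e-1)/2$. Since $v_{j+1}=u_{e-j}=\gamma$, it attains the bound.

Now suppose that $A$ maximizes both $\beta_{1,3}$ and $\beta_{1,4}$. By (\ref{betti}), $\beta_{1,j+2}(A)=r^2-h_{j+2}-\rho_{2,j}(A)$. So Step 1 and Theorem~\ref{lower} give
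\[
\rho_{2,j}(A)=\Phi_{2,j}(r,\gamma_j^*,\gamma_j^*)\qquad(j=1,2).
\]

\emph{Step 2. The estimates in the proof of Theorem~\ref{lower} are sharp up to $O(1)$.}

For $p=2$, inequality (\ref{step}) is strict whenever $z_1$ does not divide $w$. If $z_1$ divides $w$, then the next monomial of the same degree is $wz_2/z_1$. So among any $j+2$ consecutive monomials of degree $j+1$, one is not divisible by $z_1$. It follows that $\gamma_j:=\gamma_j(A)\geq\gamma_j^*-j-1$. Since $\sigma_d(n+1)-\sigma_d(n)\leq d$, we get
\[
r=\gamma_j+\sigma_{e-j}(\gamma_j)+\sigma_{j+1}(\gamma_j)+O(1).
\]
Let $W^{(j)}$, $D^{(j)}$ and $B^{(j)}$ be the objects in the proof of Theorem~\ref{lower}. By (\ref{split}) and Lemma~\ref{expand}, i),
\begin{equation}\label{tight}
\dim D^{(j)}_j=\sigma_{j+1}(\gamma_j)+O(1),\qquad \dim B^{(j)}_{e-j-1}=\sigma_{e-j}(\gamma_j)+O(1).
\end{equation}

\emph{Step 3. The two degrees are incompatible.}

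Note that $\partial_{d,i}(n)=O(n^{i/d})$. Taking $j=1$, we find $\gamma_1=r-o(r)$, and
\begin{equation}\label{big}
\dim D^{(1)}_1=O(r^{1/2}),\qquad\dim D^{(1)}_2\geq\gamma_1=r-o(r).
\end{equation}

Next take $j=2$, and put
\[
K=\{x\in V:xA_1\subset W^{(2)}\},\qquad K'=\{x\in V:xW^{(2)}=0\}.
\]
Then $K$ is the space of linear forms annihilating $D^{(2)}_1$. By Gorenstein duality, $K'$ is the space of linear forms annihilating $B^{(2)}_{e-4}$. Apply Lemma~\ref{expand}, i) to $D^{(2)}$ with $d=3$, and to $B^{(2)}$ with $d=e-2\geq3$. Together with (\ref{tight}), it shows that $K$ and $K'$ have codimension $O(r^{1/3})$ in $V$.

We have $KK'A_1\subset K'W^{(2)}=0$. Since $A$ has no socle in degree two, $KK'=0$. Let $U$ be a complement of $K\cap K'$ in $V$. Then $\dim U=O(r^{1/3})$ and $A_2=UA_1$. Therefore
\[
\dim D^{(1)}_2\leq\dim U\cdot\dim D_1^{(1)}=O(r^{5/6}).
\]
This contradicts (\ref{big}) for large $r$.
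\end{proof}

For $e\geq5$, Theorem~\ref{strand} and duality give the sharp bounds on $\beta_{p,p+1}$ and $\beta_{p,p+e-1}$ in terms of $r$, $h_2$ and $e$. For the remaining Betti numbers, Theorem~\ref{lower} gives upper bounds, which are attained for the $h$-vectors of Theorem~\ref{least}. We have not determined the individual maxima in general, and Theorem~\ref{nomax} shows that they need not occur in one algebra.

\begin{question}
What are the maximal elements among the Betti tables of the Gorenstein algebras with $h$-vector $(1,r,h_2,h_2,r,1)$?
\end{question}

\end{document}
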